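\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{remark}[teor]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gm}{\mathfrak m}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gD}{\mathfrak D}
\newcommand{\gN}{\mathfrak N}
\newcommand{\n}{\mathrm{n}}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\qbar}{\overline{\Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
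\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Theta characteristics on Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the parity of every theta characteristic given by a
congruence condition of odd level on a compact Shimura curve of
square-free Eichler level, over any totally real field. For the curves
$X_0(D,N)$ we also prove that these classes are rational over $\Q$ and
compute their Brauer obstructions.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=X_0(D,N)$ be the Shimura curve over $\Q$ of discriminant $D>1$
and square-free level $N$, and let $\Gamma\subset\SL_2(\R)$ be the group
which uniformizes it. A theta characteristic on $X$ is a square root
$\theta$ of the canonical class. It is called even or odd according to
the parity of $h^0(\theta)$.

When $X$ has no elliptic points of order $2$, its theta characteristics
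are the sheaves of forms of weight one attached to the characters
$\chi:\Gamma\to\{\pm1\}$ with $\chi(-1)=-1$. Those for which $\chi$ is a
congruence character of odd level are indexed by certain divisors $m$ of
$DN$, and we denote them by $\theta_m$. The Riemann-Roch theorem says
nothing about their sections. We ask which of them are odd, and which of
them come from divisors defined over $\Q$.

The parity of a theta characteristic was studied by Atiyah \cite{At} and
Mumford \cite{Mu}. Serre \cite{Se} computed its behaviour in coverings
with odd ramification, which applies when the curve is given as such a
covering of the line with known monodromy. General criteria for the
existence of rational theta characteristics are due to Poonen and Rains
\cite{PR}. For Shimura curves of arbitrary discriminant we know of no
previous answer, even a conjectural one, to either question.

Section 2 contains the construction of the classes $\theta_m$ and a
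fixed point formula. In Section 3 we apply this formula to the main
Atkin-Lehner involution. We find that $\theta_m$ is odd exactly when
$$
N=1,\qquad m=D=pq\equiv3 \pmod 4,\qquad \Big(\frac pq\Big)=-1
$$
for two primes $p,q$. We also show that $h^0(\theta_{DN})\ge h(-DN)/2$
whenever $DN\equiv3\pmod4$, where $h(\cdot)$ is the class number. The
bound is attained in the following cases with $N=1$.
$$
\begin{array}{|c|c|c|c|c|c|c|c|c|c|}
\hline D&15&35&39&51&55&87&95&111&119\\
\hline \text{genus}&1&3&3&3&3&5&7&7&9\\
\hline h(-D)&2&2&4&2&4&6&8&8&10\\
\hline h^0(\theta_D)&1&1&2&1&2&3&4&4&5\\
\hline
\end{array}
$$
\centerline{\em Table 1. Some effective theta characteristics.}
\medskip

In Section 4 we prove that each $\theta_m$ is Galois invariant, and we
compute the quaternion algebra which obstructs its descent to $\Q$. For
$D\equiv1\pmod 4$ the same computation determines all the quaternion
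algebras split by the function field of $X_0(D,1)$. In Section 5 we
settle the parity question over every totally real field other than
$\Q$. There a suitable involution may be missing, and we use the
restriction of automorphic forms to the norm one group, following
Labesse and Langlands \cite{LL}.

The idea of extracting a class number from a fixed point formula goes
back to Hecke \cite{He}. In our setting it requires the description of
points of complex multiplication given by Gonz\'alez and Rotger
\cite[Appendix]{GR}, after Eichler, Shimura, Jordan and Ogg. The
resulting character sum is evaluated in the appendix.

Our results have the following limits. We determine $h^0(\theta_m)$ only
modulo $2$ in general, and we study rationality only over $\Q$. We do
not treat characters of even level, nor the theta characteristics of
curves with elliptic points of even order.

\section{Theta characteristics attached to characters}

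Let $F$ be a totally real field. Let $B$ be a division quaternion
algebra over $F$ which is split at exactly one real place $\tau$, with
discriminant $\gD$ and reduced norm $\n$. Let $\cO\subset B$ be an
Eichler order of square-free level $\gN$. A superscript $1$ will
indicate elements of norm one. Through $\tau$, the group $\Gamma=\cO^1$
acts on the upper half-plane $\cH$, and $X=\Gamma\backslash\cH$ is a
compact Riemann surface.

\subsection{The characters}

For $\gp\mid\gD\gN$, let $\Pi$ be a generator of the radical of
$\cO_\gp$. The quotient $\cO_\gp/\Pi\cO_\gp$ is a quadratic \'etale
algebra over the residue field of $\gp$. It is a field if $\gp\mid\gD$
and is split if $\gp\mid\gN$. Conjugation by $\Pi$ induces its
nontrivial automorphism $x\mapsto\bar x$. Its norm one group $T_\gp$ is
cyclic, of order $\Norm\gp+1$ or $\Norm\gp-1$ respectively.

If $\gp$ is odd, the character of order $2$ of $T_\gp$ defines a
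character $\chi_\gp$ of $\cO_\gp^1$. It is invariant under conjugation
by $\cO_\gp^*$ and by $\Pi$. Since $\beta\Pi\beta^{-1}\Pi^{-1}$ reduces
to $\beta/\bar\beta$, Euler's criterion gives
\begin{equation}\label{comm}
\chi_\gp(\beta\,\Pi\,\beta^{-1}\Pi^{-1})
=\Big(\frac{\n(\beta)}{\gp}\Big),\qquad \beta\in\cO_\gp^*.
\end{equation}

For an odd divisor $\gm$ of $\gD\gN$, put
$\chi_\gm=\prod_{\gp\mid\gm}\chi_\gp$. These are all the congruence
characters $\Gamma\to\{\pm1\}$ of odd level. Indeed, $\Gamma$ is dense
in $\prod\cO_\gp^1$. At an odd prime dividing $\gD\gN$ the kernel of
$\cO_\gp^1\to T_\gp$ has odd pro-order, and at any other odd prime
$\cO_\gp^1$ has no quotient of order $2$.

Define $k(\gm)\in\{0,1\}$ by $\chi_\gm(-1)=(-1)^{k(\gm)}$. Modulo $2$,
it is the number of primes $\gp\mid\gm$ such that either $\gp\mid\gD$
and $\Norm\gp\equiv1\pmod4$, or $\gp\mid\gN$ and
$\Norm\gp\equiv3\pmod4$.

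For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
\in\SL_2(\R)$, write $(f|_kg)(z)=(cz+d)^{-k}f(gz)$. Let $L_\gm$ be the
invertible sheaf on $X$ whose local sections are the holomorphic
functions $f$ with
$$
f|_{k(\gm)}\gamma=\chi_\gm(\gamma)f\qquad\text{for all }\gamma\in\Gamma.
$$
When $k(\gm)=1$ we write $\theta_\gm$ for $L_\gm$.

\begin{lema}
The map $f\otimes f'\mapsto ff'\,dz$ is an isomorphism
$\theta_\gm^{\otimes2}\simeq\Omega^1_X$.
\end{lema}

\noindent{\bf Proof.} This is clear away from the elliptic points. As
$\chi_\gm(-1)=-1$, the element $-1$ is not a square in $\Gamma$. Hence
the stabilizer of an elliptic point is
$\{\pm1\}\times\langle\gamma\rangle$, where $\gamma$ has odd order $e$
and $\chi_\gm(\gamma)=1$. Choose a local coordinate $t$ which $\gamma$
multiplies by a root of unity $\zeta$. Then $\gamma$ multiplies
$(dt)^{1/2}$ by $\zeta^{(e+1)/2}$, so $\theta_\gm$ is generated by
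$t^{(e-1)/2}(dt)^{1/2}$. The square of this section is $d(t^e)/e$, which
generates $\Omega^1_X$. \hfill$\Box$

\subsection{A fixed point formula}

The next lemma is known; cf.\ Beauville \cite{Be}. We recall the proof.

\begin{lema}\label{lef}
Let $w$ be a nontrivial involution of a compact Riemann surface with a
theta characteristic $\theta$. Let $W$ be a lift of $w$ to $\theta$ such
that $W^2=-1$ and $W\otimes W$ is the natural action on differentials.
For each fixed point $P$, let $-i\,\varepsilon(P)$, with
$\varepsilon(P)=\pm1$, be the eigenvalue of $W$ on the fibre at $P$. Put
$S=\sum_P\varepsilon(P)$. Then $4\mid S$ and
$$
h^0(\theta)\ge|S|/4,\qquad h^0(\theta)\equiv S/4\pmod2.
$$
\end{lema}

\noindent{\bf Proof.} Let $h^\pm$ be the multiplicity of $\mp i$ as an
eigenvalue of $W$ on $H^0(\theta)$. Serre duality is $W$-invariant, so
the traces of $W$ on $H^0(\theta)$ and $H^1(\theta)$ are opposite. By
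the holomorphic Lefschetz formula \cite{AB}, their difference is
$\sum_P -i\,\varepsilon(P)/2$. Thus $h^+-h^-=S/4$, while
$h^++h^-=h^0(\theta)$. \hfill$\Box$

\section{Parity on the curves $X_0(D,N)$}

In this section and the next one $F=\Q$ and $X=X_0(D,N)$. We put $M=DN$
and $K=\Q(\sqrt{-M})$. Note that $M\ge6$. There is some $m$ with
$k(m)=1$ precisely when $X$ has no elliptic points of order $2$. Since
$D$ has an even number of prime factors, for odd $M$ we have $k(M)=1$ if
and only if $M\equiv3\pmod4$.

Let $\gamma\in\cO$ satisfy $\gamma^2=-M$, and let $z_\gamma\in\cH$ be
its fixed point. We call $\gamma$ {\em normalized} if it acts on the
vector $(z_\gamma,1)^t$ as multiplication by $i\sqrt M$. Such elements
exist, and the images $P_\gamma\in X$ of the points $z_\gamma$ are the
fixed points of the Atkin-Lehner involution $w_M$ (see the appendix).
They are not elliptic points, because $K\ne\Q(\sqrt{-1}),\Q(\sqrt{-3})$.

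Fix a normalized element $\gamma_0$. Any normalized $\gamma$ generates
the radical of $\cO_p$ for each $p\mid M$, and is a unit at the other
primes. Hence $\gamma\gamma_0^{-1}\in\Gamma$.

\begin{teor}\label{parity}
Let $m$ be an odd divisor of $M$ with $k(m)=1$.
\begin{enumerate}
\item If $m\ne M$, then $\theta_m$ is even.
\item If $m=M$, then $h^0(\theta_M)\ge h(-M)/2$ and
$h^0(\theta_M)\equiv h(-M)/2\pmod2$.
\end{enumerate}
In particular, $\theta_m$ is odd if and only if $N=1$ and $m=D=pq$ for
primes $p\equiv1$, $q\equiv3\pmod4$ with $(\frac pq)=-1$.
\end{teor}

\noindent{\bf Proof.} Since $\gamma_0$ normalizes $\Gamma$ and preserves
$\chi_m$, the operator $Wf=f|_1(\gamma_0/\sqrt M)$ lifts $w_M$ to
$\theta_m$. It satisfies the hypotheses of Lemma \ref{lef}. For
normalized $\gamma$ we have
$$
f|_1(\gamma/\sqrt M)=\chi_m(\gamma\gamma_0^{-1})\,Wf,
$$
and the value of the left side at $z_\gamma$ is $-if(z_\gamma)$.
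Therefore
\begin{equation}\label{eps}
\varepsilon(P_\gamma)=\chi_m(\gamma\gamma_0^{-1}).
\end{equation}
By Proposition \ref{sum}, the sum of these signs is $0$ if $m\ne M$, and
is $\pm2h(-M)$ if $m=M$. Lemma \ref{lef} now gives (1) and (2).

If $M\equiv3\pmod 4$ has $r$ prime factors, the class group of $K$ has
$2$-rank $r-1$. So $4\mid h(-M)$ when $r\ge3$. If $M=pq$, then $N=1$,
and R\'edei's criterion \cite{Re} says that $h(-pq)\equiv2\pmod4$
exactly when $(\frac pq)=-1$. \hfill$\Box$

\begin{remark}
The last row of Table 1 follows from the theorem and from Clifford's
bound $h^0(\theta)\le(g+1)/2$, where $g$ is the genus. In general,
Siegel's estimate for class numbers gives
$h^0(\theta_M)\gg_\epsilon g^{1/2-\epsilon}$.
\end{remark}

\section{Rationality over $\Q$}

The Hochschild-Serre spectral sequence yields an exact sequence
$$
0\to\Pic(X)\to\Pic(X_{\qbar})^{G_\Q}\stackrel{\delta}{\longrightarrow}
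\Br(\Q)\to\Br(X).
$$
To compute $\delta(L)$ one chooses isomorphisms between $L$ and its
conjugates. Their failure to be a descent datum is a $2$-cocycle with
values in $\qbar^*$. For a prime $p$, let $H_p$ be the quaternion
algebra over $\Q$ ramified at $p$ and $\infty$.

\begin{teor}\label{rat}
For every odd $m\mid DN$, the class of $L_m$ is Galois invariant and
$$
\delta(L_m)=k(m)\,[B]+\sum_{p\mid(m,D)}[H_p].
$$
In particular, $\theta_m$ is the class of a divisor defined over $\Q$ if
and only if $D\mid m$.
\end{teor}

\noindent{\bf Proof.} Let $\cX/\Q$ be the moduli stack of abelian
surfaces with an action of a maximal order containing $\cO$ and with a
$\Gamma_0(N)$-structure. Let $A\to\cX$ be the universal surface. The
coarse space of $\cX$ is $X$, and $\cX(\C)$ is the orbifold
$[\Gamma\backslash\cH]$. As $\cX$ is proper and geometrically connected,
$\delta$ is defined and additive on the Galois invariant classes of line
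bundles on $\cX_{\qbar}$. If the direct image on $X_{\qbar}$ of such a
bundle is invertible, it is invariant and has the same cocycle.

The sheaf $L_m$ is the direct image of
$\omega^{k(m)}\otimes\bigotimes_{p\mid m}\cL_p$. Here $\omega$ is the
bundle of forms of weight one, and $\cL_p$ is the bundle attached to the
character $\chi_p$ of the geometric fundamental group of $\cX$. We treat
these factors separately.

The bundle of invariant differentials of $A$ is defined over $\Q$, has
rank $2$ and carries an action of $B$. Over $\qbar$ it is
$\omega\otimes V$, with $V$ the simple module of $B\otimes\qbar$. Thus
$\omega$ is invariant, and its cocycle is the inverse of that of $V$.
This gives $\delta(\omega)=[B]$.

Let $p\mid N$. By Morita equivalence, the level structure at $p$ gives a
local system of $\F_p$-lines on $\cX$, that is, a character
$\pi_1(\cX)\to\F_p^*$. Its $(p-1)/2$-th power extends $\chi_p$ and takes
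values in $\{\pm1\}$. Hence $\cL_p$ is defined over $\Q$.

Let $p\mid D$. The subgroup $A[\Pi]$ is a local system of
$\F_{p^2}$-lines, and defines Jordan's isogeny character
$\lambda:\pi_1(\cX)\to\F_{p^2}^*$. By the Weil pairing, $\lambda^{p+1}$
is the cyclotomic character $\kappa:G_\Q\to\F_p^*$
(cf.\ \cite[\S4]{Jo}). Put $\psi=\lambda^{(p+1)/2}$. This character
extends $\chi_p$, so $\cL_p$ is invariant. Moreover $\psi^2=\kappa$.

Let $c\in H^2(\Q,\{\pm1\})$ be the pullback by $\kappa$ of the extension
of finite groups
$$
1\to\{\pm1\}\to\{x\in\F_{p^2}^*:x^2\in\F_p^*\}
\stackrel{x\mapsto x^2}{\longrightarrow}\F_p^*\to1.
$$
The character $\psi$ identifies this pullback with the pushout by
$\chi_p$ of the extension
$1\to\pi_1(\cX_{\qbar})\to\pi_1(\cX)\to G_\Q\to1$. So $c$ is the
transgression of $\chi_p$, and by functoriality $\delta(\cL_p)$ is the
image of $c$ in $\Br(\Q)$.

The class $c$ is the Bockstein of $\kappa$ modulo $2$, so its image is
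the cyclic algebra $(\kappa,-1)$. At a prime different from $p$ this
algebra splits, since $\kappa$ is unramified there. It does not split at
$\infty$, since $\kappa$ is odd. Therefore $\delta(\cL_p)=[H_p]$, and
the formula follows.

Finally, the finite primes at which $\delta(\theta_m)$ ramifies are
those which divide $D$ and do not divide $m$. \hfill$\Box$

\begin{cor}\label{split}
Let $D\equiv1\pmod4$ and $X=X_0(D,1)$.
\begin{enumerate}
\item A quaternion algebra over $\Q$ is split by $\Q(X)$ if and only if
it is unramified at all primes not dividing $D$.
\item Every field extension of $\Q$ over which $X$ has a point splits
$B$.
\end{enumerate}
\end{cor}

\noindent{\bf Proof.} We have $k(D)=0$, so
$\delta(L_D)=\sum_{p\mid D}[H_p]=[B]$. Thus $[B]$ vanishes in $\Br(X)$,
which proves (2). Applying the theorem to $L_p$, we see that $[H_p]$
also vanishes in $\Br(X)$ for all $p\mid D$. These classes generate the
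group of algebras described in (1).

Conversely, at a prime $\ell\nmid D$ the curve $X$ has good reduction,
and hence a divisor of degree one over $\Q_\ell$. So
$\Br(\Q_\ell)\to\Br(\Q_\ell(X))$ is injective. \hfill$\Box$

\begin{remark}
Jordan \cite{Jo} proved that a point of $X_0(D,1)$ over a field of
characteristic zero comes from an abelian surface with quaternionic
multiplication over that field exactly when the field splits $B$. Hence
for $D\equiv1\pmod4$ all such surfaces, including the generic one, are
defined over their fields of moduli.
\end{remark}

\section{Shimura curves over totally real fields}

We return to the notation of Section 2 and fix $\gm$ with $k(\gm)=1$.

Suppose for the moment that $F\ne\Q$ and that $\gD\gN=\gm=\gp$ is prime.
Let $\mathcal K$ be the finite set of totally imaginary quadratic
extensions $K/F$ which are unramified at all primes other than $\gp$ and
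satisfy the following condition:
\begin{itemize}
\item if $\gD=\gp$, then $\gp$ is inert or ramified in $K$;
\item if $\gN=\gp$, then $\gp$ is ramified in $K$.
\end{itemize}
For $K\in\mathcal K$, let $T$ be the norm one torus of $K/F$ and let $U$
be the maximal compact subgroup of $T(\A_f)$. Let $\nu$ be the unique
character of order $2$ of $T(F_\gp)$ in the first case, and $\nu=1$ in
the second. Extend each real place $\sigma\ne\tau$ to an embedding of
$K$. Put $h^1(K)=[T(\A_f):T(F)U]$, and let $s(K)$ be the number of
families of signs $(e_\sigma)_{\sigma\ne\tau}$ such that
$$
\nu(\zeta)\prod_{\sigma\ne\tau}\sigma(\zeta)^{e_\sigma}=1
\quad\text{for every root of unity }\zeta\in K.
$$
The number $s(K)$ is even, as one sees by changing all the signs.

\begin{teor}\label{real}
Assume that $F\ne\Q$.
\begin{enumerate}
\item If $\gD\gN$ is not prime, then $\theta_\gm$ is even.
\item If $\gD\gN=\gp$ is prime, then
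$$
h^0(\theta_\gp)\equiv\sum_{K\in\mathcal K}h^1(K)\,\frac{s(K)}2\pmod2.
$$
\end{enumerate}
\end{teor}

We need two lemmas, in which $F=\Q$ is allowed. Let $\cS$ be the space
of holomorphic forms of weight one for all congruence subgroups of
$B^1$. By strong approximation it is a representation of $B^1(\A_f)$,
and $H^0(\theta_\gm)=\cS^\chi$. The superscript denotes the subspace on
which $\prod_v\cO_v^1$ acts by $\chi_\gm$.

Consider the unitary automorphic representations $\pi$ of $B^*(\A)$
which are one-dimensional at the real places $\sigma\ne\tau$, and are a
twist of the limit of discrete series of weight one at $\tau$. We
identify $\pi_f$ with the space of forms of weight one in $\pi$.
Restriction to $B^1(\A)$ gives a map $r:\pi_f\to\cS$. Its image does not
change when $\pi$ is twisted by a Hecke character.

Let $Y(\pi)$ be the group of Hecke characters $\eta$ with
$\pi\otimes\eta\simeq\pi$. By multiplicity one \cite{JL}, it acts on
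$\pi_f$ through multiplication by the functions $\eta\circ\n$. A
nontrivial $\eta$ lies in $Y(\pi)$ exactly when it is quadratic and the
transfer of $\pi$ to $\GL_2$ is induced from a Hecke character of the
corresponding quadratic extension \cite{LL}. In this case we call $\pi$
{\em dihedral}.

\begin{lema}\label{dec}
We have $\cS\simeq\bigoplus_\pi\pi_f^{Y(\pi)}$, where $\pi$ runs over
representatives of the classes up to twist.
\end{lema}

\noindent{\bf Proof.} The spaces $r(\pi_f)$ span $\cS$, since automorphic
forms on $B^1$ are restrictions of automorphic forms on $B^*$
\cite[Ch.\,4]{HS}. Suppose that two of them have an irreducible
constituent in common, up to isomorphism. Then the two representations
are twists of each other at every finite place. By
\cite[Theorem 4.1.2]{Ra} they are global twists. So the sum over classes
up to twist is direct.

It remains to find the kernel of $r$. Let $f\in\pi_f$ be fixed by an
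open compact subgroup $V$, so small that $Y(\pi)$ is trivial on $\n(V)$.
Let $\eta$ run over the characters of the finite group
$\A^*/F^*F_\infty^+\n(V)$. By the norm theorem, $r(f)=0$ if and only if
$\sum_\eta(\eta\circ\n)f=0$. The term of index $\eta$ lies in
$\pi\otimes\eta$. Taking the component in $\pi$, we see that $r(f)=0$
implies $\sum_{\eta\in Y(\pi)}(\eta\circ\n)f=0$. The converse follows by
applying $r$. Thus $r(\pi_f)\simeq\pi_f^{Y(\pi)}$. \hfill$\Box$

\medskip
For a finite place $v$ put $d_v=\dim\pi_v^\chi$, so that
$\dim\pi_f^\chi=\prod d_v$.

\begin{lema}\label{loc}
The numbers $d_v$ have the following properties.
\begin{itemize}
\item[(i)] If $v\nmid\gD\gN$, then $d_v=1$ when $\pi_v$ is a twist of an
unramified representation, and $d_v=0$ otherwise.
\item[(ii)] If $v\mid(\gm,\gD)$, then $d_v=2$ when the parameter of
$\pi_v$ has projective image $(\Z/2\Z)^2$, and $d_v=0$ otherwise.
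\item[(iii)] If $v\mid(\gm,\gN)$, then $d_v=2$ when $\pi_v$ is a
principal series $\pi(\mu_1,\mu_2)$ with $\mu_1/\mu_2$ equal to the
Legendre symbol on units, and $d_v=0$ otherwise.
\item[(iv)] If $v\mid\gD\gN$, $v\nmid\gm$ and $\pi$ is dihedral, then
$d_v$ is even.
\end{itemize}
\end{lema}

\noindent{\bf Proof.} In all cases $\cO_v^*$ acts on $\pi_v^\chi$
through an abelian quotient, so this space is spanned by eigenvectors of
$\cO_v^*$.

In (i), an eigenvector becomes spherical after a twist. The dimension is
then $1$ because $\cO_v^1$ is transitive on $\mathbb P^1(F_v)$.

In (iii), an eigenvector transforms after a twist by the Legendre symbol
of a diagonal entry. The representations containing this character of
the Iwahori subgroup are the principal series in the statement. The
group $\cO_v^1$ has two orbits on $\mathbb P^1(F_v)$, and each supports
one eigenfunction.

In (iv), the transfer of $\pi_v$ is not special. If $v\mid\gD$, then
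$\cO_v^1=B_v^1$ and $\pi_v$ is not a character, so $d_v=0$. If
$v\mid\gN$ and $d_v\ne0$, then $\pi_v$ is a twist of an unramified
principal series, and $d_v=2$ as before.

In (ii), the group $\cO_v^1=B_v^1$ is normal and $\chi_v$ is invariant.
So if $d_v\neq0$, then $B_v^1$ acts by $\chi_v$ on all of $\pi_v$. By
(\ref{comm}), $\pi_v$ is then a projective representation of
$B_v^*/F_v^*B_v^1\simeq(\Z/2\Z)^2$ with nondegenerate commutator
pairing. It has dimension $2$ and is invariant under the three quadratic
twists. Hence its parameter has projective image $(\Z/2\Z)^2$.
Conversely, some irreducible representation of $B_v^*$ contains
$\chi_v$. There is only one parameter with this projective image up to
twist, since $v$ is odd and $F_v$ has a unique biquadratic extension.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{real}.} We compute modulo $2$ the
contribution of each summand of Lemma \ref{dec} to $\dim\cS^\chi$. If
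$Y(\pi)=1$, it is $\prod d_v$. This is even by (ii) and (iii), as
$\gm\ne1$.

Let $\pi$ be dihedral. Its transfer is a discrete series at some real
place $\sigma\ne\tau$. So every nontrivial $\eta\in Y(\pi)$ is
nontrivial at $\sigma$, and therefore $Y(\pi)=\{1,\eta\}$. Let $K$ be
the field of $\eta$. By Schur's lemma, $\eta$ acts on $\pi_f$ as
$\pm\bigotimes A_v$, where $A_v^2=1$ and $A_v$ intertwines $\pi_v$ with
$\pi_v\otimes\eta_v$. Put $t_v=\tr(A_v|\pi_v^\chi)$. Then
$t_v\equiv d_v\pmod2$, and the contribution of $\pi$ is
\begin{equation}\label{contr}
\frac12\Big(\prod_v d_v\pm\prod_v t_v\Big).
\end{equation}
By Lemma \ref{loc}, $d_v$ is even for all $v\mid\gD\gN$. If there are at
least two such primes, both products are divisible by $4$. This proves
(1).

Now let $\gD\gN=\gp$. We may assume that $\prod d_v=2$. If $\gp$ splits
in $K$, then $A_\gp$ is a scalar and (\ref{contr}) is $0$ or $2$.
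Otherwise the normalizer of $\cO_\gp$ contains an element $g$ with
$\eta_\gp(\n(g))=-1$. It preserves $\pi_\gp^\chi$ and anticommutes with
$A_\gp$. So $t_\gp=0$ and (\ref{contr}) equals $1$. We must count the
classes of this last kind.

Let $\pi$ be induced from $\psi$, and let $\xi$ be the restriction of
$\psi$ to $T(\A)/T(F)$, where $T$ is the norm one torus of $K/F$. The
class of $\pi$ up to twist determines, and is determined by, $K$ and the
pair $\{\xi,\xi^{-1}\}$.

At $\sigma\ne\tau$ we have $K_\sigma=\C$ and
$\xi_\sigma(u)=u^{e_\sigma}$ with $e_\sigma=\pm1$. In particular
$\xi\ne\xi^{-1}$. The algebraic Hecke character $x\mapsto\xi(x/\bar x)$
of $K$ is unitary and of infinite order. By the theorem of Artin and
Weil \cite{We}, $K$ has no real place. So $K_\tau=\C$, and $\xi_\tau=1$.

By (i), the conditions at primes $v\ne\gp$ say that $K$ is unramified at
$v$ and that $\xi$ is trivial on $U_v$. By (ii) and (iii), the condition
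at $\gp$ says that $K\in\mathcal K$ and $\xi_\gp=\nu$. Conversely, any
$\xi$ with these properties extends to a unitary Hecke character of $K$.
The induced representation is discrete at every place where $B$
ramifies, so it transfers to $B^*$.

Thus, for each choice of signs, the restriction of $\xi$ to
$T(F_\infty)U$ is prescribed. This open subgroup meets $T(F)$ in the
roots of unity of $K$. So $\xi$ exists for $s(K)$ choices of signs, and
for each of them there are $h^1(K)$ characters. Dividing by $2$ gives
(2). \hfill$\Box$

\begin{cor}
If $F=\Q$ and $D\nmid m$, then $h^0(\theta_m)=0$.
\end{cor}

\noindent{\bf Proof.} Choose $p\mid D$ with $p\nmid m$. If $\pi$
contributes to $\cS^\chi$, then $\pi_p$ is a character. So the transfer
of $\pi$ is special at $p$. But it is a twist of a newform of weight
one. By Deligne and Serre \cite{DS} such a form corresponds to an Artin
representation, and has no special component. \hfill$\Box$

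\section{Appendix: Signs at points of complex multiplication}

We keep the notation of Section 3. For an order $R\subset K$, let
$\CM(R)\subset X$ be the set of fixed points of the normalized optimal
embeddings $q:R\hookrightarrow\cO$. We use the following facts.

\begin{prop}\cite[Propositions 5.6, 5.7 and Theorem 5.8]{GR}\label{cm}
The set of fixed points of $w_M$ is the disjoint union of the sets
$\CM(R)$, for $\Z[\sqrt{-M}]\subseteq R\subset K$. Each of them is a
principal homogeneous space under $\Pic(R)$. An invertible ideal $\ga$
sends the point of $q$ to the point of $\beta^{-1}q\beta$, where
$q(\ga)\cO=\beta\cO$ and $\n(\beta)=\Norm\ga$.
\end{prop}

For each of these orders and each prime $\ell$, the optimal embeddings
of $R_\ell$ in $\cO_\ell$ form a single $\cO_\ell^*$-conjugacy class
\cite[Ch.\,II, \S3]{Vi}. Here one uses that the primes dividing $M$
ramify in $K$ and do not divide the conductor of $R$.

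Changing $\gamma_0$ multiplies all the signs (\ref{eps}) by the same
factor. So we may assume that $P_{\gamma_0}\in\CM(R_0)$, with $R_0$ the
maximal order. We identify $K$ with $\Q(\gamma_0)$. By the
Skolem-Noether theorem, any normalized $\gamma$ is of the form
$b\gamma_0b^{-1}$ with $b\in B^*$. Since $bz_{\gamma_0}=z_\gamma$, we
have $\n(b)>0$.

\begin{lema}\label{hilb}
For every odd prime $p\mid M$, the sign $\chi_p(\gamma\gamma_0^{-1})$ is
the Hilbert symbol $(\n(b),-M)_p$.
\end{lema}

\noindent{\bf Proof.} The elements $\gamma$ and $\gamma_0$ are conjugate
under $\cO_p^*$. So $b=\beta t$ with $\beta\in\cO_p^*$ and $t\in K_p^*$.
By (\ref{comm}) with $\Pi=\gamma_0$,
$$
\chi_p(\gamma\gamma_0^{-1})=\Big(\frac{\n(\beta)}p\Big)
=(\n(\beta),-M)_p=(\n(b),-M)_p.\eqno\Box
$$

\begin{prop}\label{sum}
Let $k(m)=1$. The sum $S$ of the signs $\varepsilon(P)$ over the fixed
points of $w_M$ is $0$ if $m\ne M$, and is $\pm2h(-M)$ if $m=M$.
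\end{prop}

\noindent{\bf Proof.} By Proposition \ref{cm} and Lemma \ref{hilb}, an
ideal $\ga$ prime to $2M$ multiplies $\varepsilon(P)$ by the Jacobi
symbol $(\frac{\Norm\ga}m)$. This is the Artin character of
$K(\sqrt{m^*})/K$, where $m^*=(-1)^{(m-1)/2}m$. As $m>1$, it is trivial
only when $m^*=-M$. So if $m\ne M$, the sum over each $\CM(R)$ vanishes.

Let $m=M$, so that $M\equiv3\pmod4$. Then $\varepsilon$ is constant on
$\CM(R_0)$, with value $1$. It is also constant on $\CM(R_1)$, where
$R_1=\Z[\sqrt{-M}]$ has conductor $2$. Let $P_\gamma\in\CM(R_1)$. By
Lemma \ref{hilb} and the product formula,
$$
\varepsilon(P_\gamma)=\prod_{\ell\nmid M}(\n(b),-M)_\ell.
$$
For odd $\ell\nmid M$ we have $b\in\cO_\ell^*K_\ell^*$, and $K$ is
unramified at $\ell$. So the symbol at $\ell$ is $1$.

At $2$, write $\cO_2=\operatorname{End}(\Lambda)$ with
$\Lambda=R_0\otimes\Z_2$. The lattice $b^{-1}\Lambda$ has multiplier
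ring $R_1\otimes\Z_2$, so it equals $t(R_1\otimes\Z_2)$ for some
$t\in K_2^*$. It has index $2$ in $t\Lambda$. Hence $\n(b)$ is $2$ times
a norm from $K_2$, and $\varepsilon(P_\gamma)$ is the Kronecker symbol
$e=(\frac{-M}2)$.

Finally, $|\Pic(R_1)|=(2-e)\,h(-M)$ because $M>3$. Therefore
$$
S=h(-M)+e(2-e)\,h(-M)=2e\,h(-M).\eqno\Box
$$

\end{document}
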